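\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ricci}{\mathrm{Ricci}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{th:main}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{The Supersymmetric Path Integral and the Heat Kernel by Cartan's Formula}

\begin{abstract}
Fine and Sawin showed that the piecewise geodesic approximations to the path
integral of supersymmetric quantum mechanics converge to the heat kernel on
forms. We give a short, self-contained proof with no curvature calculation. On
one geodesic segment, the approximate propagator pulls a form back by the
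geodesic flow and averages it against Mathai and Quillen's Thom form. Because
the Thom form is closed, Cartan's formula produces the generator directly in the
form $-\frac12(d\delta+\delta d)$.
\end{abstract}

\section*{Introduction}

In \cite{FS08} Fine and Sawin restrict the action of $N=1$ supersymmetric
quantum mechanics on a compact oriented $2m$-dimensional Riemannian manifold $M$
to piecewise geodesic paths. A segment of duration $s$ contributes a kernel
$K(s)$. At a pair of points $(x,y)$ closer than the injectivity radius, $K(s)$
is the pullback of the Mathai--Quillen Thom form of $TM$ by
$(x,y)\mapsto\exp_x^{-1}y$, and elsewhere it is zero. Write $\KK(s)$ for the
operator with this kernel, $\Delta=d\delta+\delta d$ for the Laplacian on forms,
and $K_\Delta(t)$ for the kernel of $e^{-t\Delta/2}$. Given $t>0$, call a
sequence of partitions $(t_1,\ldots,t_n)$ \emph{admissible} if
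$\max_i t_i\to0$ and $\sum_i t_i\to t$. This note gives a new proof of their
main result.

\begin{maintheorem}[Fine, Sawin]
Let $t>0$.
\begin{enumerate}
\item[(a)] Along every admissible sequence,
$\KK(t_1)\cdots\KK(t_n)\alpha\to e^{-t\Delta/2}\alpha$ uniformly on $M$ for each
continuous form $\alpha$.
\item[(b)] Along some admissible sequence,
$K(t_1)*\cdots*K(t_n)\to K_\Delta(t)$ uniformly on $M\times M$.
\end{enumerate}
\end{maintheorem}

The heart of the matter is to show that $\KK(s)$ has derivative $-\Delta/2$ at
$s=0$. In \cite{FS08} this is done by expanding Jacobi fields, parallel
transport and the volume form to second order, evaluating Berezin integrals, and
matching the resulting curvature terms with the Weitzenb\"ock formula. A
convergence theorem of B\"ar and Pf\"affle \cite{BP08} then finishes the proof.

We use instead the supersymmetry of the kernel, that is, the fact that the Thom
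form is closed. Let $p\colon TM\to M$ be the projection, $L$ the Lie derivative
along the generator $X$ of the geodesic flow, and $\Pi$ integration over the
fibers against the Thom form. After a rescaling, $\KK(s)$ is
$\Pi\,e^{\sqrt s\,L}p^*$ up to a Gaussian tail. Since $\Pi$, $L$ and $p^*$ all
commute with $d$, Cartan's formula gives
\[
\Pi L^2p^*=d\,(\Pi\iota_XLp^*)+(\Pi\iota_XLp^*)\,d .
\]
The operator in parentheses is of first order, and a two-line calculation shows
that it is $-\delta$. This replaces all of the expansions above, as well as the
Weitzenb\"ock formula. We quote no convergence theorem and use no heat kernel
asymptotics.

Several ingredients come from earlier work. The telescoping sum in
\S\ref{par:strong} is the usual proof of Chernoff's product formula
\cite{Chernoff68,BP08}. The device of fixing the last time steps before refining
the others, in \S\ref{par:kernels}, is B\"ar and Pf\"affle's. Ludewig
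\cite{Ludewig17} integrates over the tangent space and rescales time to bring in
the geodesic flow. His kernels have the potential inserted explicitly, so on
forms they require the Weitzenb\"ock formula. Lemma~\ref{lm:cartan} has two close
relatives. One is the expression of $-\Delta$ as a sum of squares of Lie
derivatives along gradient fields \cite[Appendix~A]{ER96}. The other is Bismut's
recovery of $\Delta$ from the geodesic flow as a limit of the hypoelliptic
Laplacian \cite{Bismut05}. For modified kernels, Fine and Sawin \cite{FS12,FS16}
and Ludewig \cite{Ludewig16} later obtained uniform convergence along \emph{all}
fine partitions, by much longer arguments based on Gaussian bounds or heat kernel
asymptotics. We do not reprove those results.

We keep the kernel exactly as in \cite{FS08}, with its sharp cutoff at the
injectivity radius. It is then discontinuous, and on a round sphere it is
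unbounded, whereas the convergence theorem quoted in \cite{FS08} is stated for
smooth kernels. Lemma~\ref{lm:cutoff} is needed only to deal with this point.

\section{Preliminaries and Notation}

\subsection{Forms and kernels}\label{par:forms}

Let $r$ be the injectivity radius of $M$ and put $\Lambda_x=\Lambda T_x^*M$. In a
local oriented orthonormal frame $e_a$, with dual frame $e^a$, write $\iota_a$
and $\nabla_a$ for contraction and Levi-Civita differentiation along $e_a$.
Repeated indices are summed, so that $\delta=-\iota_a\nabla_a$. The supremum norm
is $\|\cdot\|$. A time step $s$ always lies in $(0,1]$. Constants $c,C>0$, and
those implicit in $O(\cdot)$, depend only on $M$ unless a subscript indicates
otherwise.

A form on $M\times M$ acts on forms on $M$ by wedge product and integration over
the second factor. The Hodge star identifies it with a kernel
$K(x,y)\in\Hom(\Lambda_y,\Lambda_x)$ integrated against the Riemannian volume,
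and this identification respects uniform convergence. Composition of operators
corresponds to $(K_1*K_2)(x,z)=\int K_1(x,y)K_2(y,z)\,dy$.

We need two standard facts about the heat equation \cite[Chapter~2]{BGV04}. The
kernel $K_\Delta(t)$ is smooth for $t>0$. For smooth $\alpha$, the solution
$\alpha_\tau=e^{-\tau\Delta/2}\alpha$ of
$\partial_\tau\alpha_\tau=-\frac12\Delta\alpha_\tau$ is smooth on
$[0,\infty)\times M$.

\subsection{The tangent bundle}

The frame gives fiber coordinates $v^a$ on $TM$, connection forms
$\omega_{ab}=(e_a,\nabla e_b)$ and curvature forms
$\Omega_{ab}=(e_a,\nabla^2e_b)$. The one-forms $\theta^a=dv^a+\omega_{ab}v^b$
cut out the horizontal vectors. We measure forms on $TM$ by declaring the
$\theta^a$ and $p^*e^a$ orthonormal, and we put
$\Theta=\theta^1\cdots\theta^{2m}$.

Integration over the fibers, $p_*$, sends $f\,\Theta\wedge p^*\alpha$ to
$(\int f\,dv)\,\alpha$ and kills monomials with fewer than $2m$ factors
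$\theta^a$. It commutes with $d$ on forms which, with their derivatives, decay
rapidly along the fibers.

The generator $X$ of the geodesic flow is the horizontal vector field with
$dp(X_v)=v$. Thus
\begin{equation}\label{eq:spray}
\iota_X\theta^a=0,\qquad \iota_Xp^*\alpha=v^a\,p^*\iota_a\alpha .
\end{equation}
Its Lie derivative is $L=d\iota_X+\iota_Xd$.

\subsection{The Mathai--Quillen form}

Let $\rho_1,\ldots,\rho_{2m}$ be anticommuting variables, and let
$\oint\cdots\,d\rho$ extract the coefficient of $\rho_1\cdots\rho_{2m}$. The Thom
form of \cite{MQ86}, with variance $s$, is
\[
U_s=(2\pi s)^{-m}\oint\exp\Big[-\frac{|v|^2}{2s}+i\rho_a\theta^a
+\frac s2\,\Omega_{ab}\rho_a\rho_b\Big]\,d\rho .
\]
We use only two of its properties. First, $U_s$ is closed.\footnote{Over a point
where $\omega_{ab}=0$ we have $d\theta^a=\Omega_{ab}v^b$ and $d\Omega_{ab}=0$.
So the derivations $d$ and $(i/s)\,v^a\,\partial/\partial\rho_a$ agree on the
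exponent, and $\oint$ kills $\rho$-derivatives.} Second, expanding the
exponential gives
\begin{equation}\label{eq:shape}
U_s=\gamma_s(v)\,\big(\Theta+sQ_1+\cdots+s^mQ_m\big),\qquad
\gamma_s(v)=(2\pi s)^{-m}e^{-|v|^2/2s},
\end{equation}
where $Q_k$ is a polynomial with constant coefficients, homogeneous of degree $k$
in the $\Omega_{ab}$ and of degree $2m-2k$ in the $\theta^a$.

\section{The Propagator on One Geodesic Segment}

\subsection{Expressing $\KK$ as an integral over the fibers}

The map $v\mapsto(p(v),\exp v)$ is a diffeomorphism from $\{|v|<r\}$ onto
$\{d(x,y)<r\}$, and by definition $K(s)$ is the pullback of $U_s$ by its inverse.
Changing variables from $y$ to $v$ therefore gives
\begin{equation}\label{eq:fiber}
\KK(s)\alpha=p_*\big(\one_{|v|<r}\;U_s\wedge\exp^*\alpha\big).
\end{equation}
Let $P_v\colon\Lambda_{\exp v}\to\Lambda_{p(v)}$ be parallel transport back along
the geodesic $\tau\mapsto\exp(\tau v)$.

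\begin{lemma}\label{lm:bound}
There are linear maps $A_s(v)=P_v+O(|v|^2+s)$, continuous in $v$, such that
\begin{equation}\label{eq:average}
(\KK(s)\alpha)(x)=\int_{v\in T_xM,\ |v|<r}\gamma_s(v)\,A_s(v)\,\alpha(\exp v)\,dv .
\end{equation}
Consequently $\KK(s)$ preserves continuous forms, and
$\|\KK(s)\alpha\|\le e^{Cs}\|\alpha\|$.
\end{lemma}

\begin{proof}
Insert Eq.~\eqref{eq:shape} in Eq.~\eqref{eq:fiber}. The differential of $\exp$
is bounded on $|v|\le r$, so the terms $s^kQ_k$ contribute $O(s)$ to $A_s(v)$.
The term $\Theta$ sees only the restriction of $\exp^*\alpha$ to horizontal
vectors. The differential of $\exp$ at $v$ sends the horizontal lift of $w$ to
$J(1)$, where $J$ is the Jacobi field along $\exp(\tau v)$ with $J(0)=w$ and
$J'(0)=0$. Since $|J''|\le C|v|^2|J|$, the vector $J(1)$ is within $C|v|^2|w|$ of
the parallel translate of $w$. This proves Eq.~\eqref{eq:average}. The norm bound
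follows because $P_v$ is an isometry, $\int\gamma_s\,dv=1$ and
$\int|v|^2\gamma_s\,dv=2ms$.
\end{proof}

\subsection{The Laplacian from the geodesic flow}

For a form $\beta$ on $TM$ whose coefficients are polynomial in $v$, put
$\Pi\beta=p_*(U_1\wedge\beta)$. Since $U_1$ is closed and of even degree, $\Pi$
commutes with $d$.

\begin{lemma}\label{lm:cartan}
For every smooth form $\alpha$ on $M$,
\[
\Pi p^*\alpha=\alpha,\qquad \Pi L^kp^*\alpha=0\ \text{ for odd }k,\qquad
\Pi L^2p^*\alpha=-\Delta\alpha .
\]
\end{lemma}

\begin{proof}
The first identity is immediate from Eq.~\eqref{eq:shape}. The second holds
because the map $v\mapsto-v$ preserves $p$, $U_1$ and the orientation of the
fibers, but reverses $X$.

For the third, work over a point $x$ at which $\nabla e_a=0$. There
$dv^a=\theta^a$ and $d\iota_a+\iota_ad=\nabla_a$, so Eq.~\eqref{eq:spray} gives
\begin{align*}
Lp^*\alpha&=v^a\,p^*\nabla_a\alpha+\theta^a\wedge p^*\iota_a\alpha,\\
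\iota_XLp^*\alpha&=v^av^b\,p^*\iota_b\nabla_a\alpha
-v^b\,\theta^a\wedge p^*\iota_b\iota_a\alpha .
\end{align*}
Apply $\Pi$ to the second line. Its last term contributes nothing, since it has
one factor $\theta^a$ while every term of $U_1$ has an even number. Its first
term pairs only with $\gamma_1\Theta$, and
$\int v^av^b\gamma_1\,dv=\delta^{ab}$. Hence
\[
\Pi\iota_XLp^*\alpha=\iota_a\nabla_a\alpha=-\delta\alpha .
\]
Finally $L^2=d\,\iota_XL+\iota_XL\,d$, and $d$ commutes with $\Pi$ and $p^*$, so
\[
\Pi L^2p^*\alpha=d\,\Pi\iota_XLp^*\alpha+\Pi\iota_XLp^*d\alpha
=-d\delta\alpha-\delta d\alpha .\qedhere
\]
\end{proof}

\subsection{Rescaling the time}

\begin{lemma}\label{lm:step}
For smooth $\alpha$,
$\ \|\KK(s)\alpha-\alpha+\tfrac s2\Delta\alpha\|\le Cs^2\|\alpha\|_{C^4}$.
\end{lemma}

\begin{proof}
Put $u=\sqrt s$. The dilation $v\mapsto uv$ multiplies each $\theta^a$ by $u$, so
by Eq.~\eqref{eq:shape} it pulls $U_s$ back to $U_1$. Thus
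\[
\KK(s)\alpha=p_*\big(\one_{u|v|<r}\;U_1\wedge\beta_u\big),
\]
where $\beta_u$ is the pullback of $\alpha$ by $v\mapsto\exp(uv)$. This map is
the time-$u$ geodesic flow followed by $p$, so
$\partial_u^k\beta_u|_{u=0}=L^kp^*\alpha$.

If $\exp^*\alpha=\sum f_{IJ}(v)\,\theta^I\wedge p^*e^J$, then
$\beta_u=\sum u^{|I|}f_{IJ}(uv)\,\theta^I\wedge p^*e^J$. Hence
$|\partial_u^k\beta_u|\le C(1+|v|)^4\|\alpha\|_{C^4}$ whenever $k\le4$,
$0\le u\le1$ and $u|v|\le r$. In that region Taylor's theorem gives
\[
\beta_u=\sum_{k=0}^3\frac{u^k}{k!}\,L^kp^*\alpha
+O\big(u^4(1+|v|)^4\|\alpha\|_{C^4}\big).
\]
Since $|U_1|\le C\gamma_1$, the remainder contributes $O(u^4\|\alpha\|_{C^4})$ to
$\KK(s)\alpha$. Extending the integrals of the four main terms to the whole fiber
costs no more, because $1\le(u|v|/r)^4$ on the added region. By
Lemma~\ref{lm:cartan} those integrals sum to $\alpha-\frac{u^2}2\Delta\alpha$.
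\end{proof}

\section{Convergence to the Heat Kernel}

\subsection{Strong convergence of the operators}\label{par:strong}

\begin{proposition}\label{pr:strong}
Along any admissible sequence,
$\|\KK(t_1)\cdots\KK(t_n)\alpha-e^{-t\Delta/2}\alpha\|\to0$ for every continuous
form $\alpha$. The convergence is uniform over compact sets of continuous forms.
\end{proposition}

\begin{proof}
We may assume that $t_i\le1$ and $\sum_it_i\le t+1$. First let $\alpha$ be
smooth, and put $\tau_i=t_{i+1}+\cdots+t_n$. Then
\[
\KK(t_1)\cdots\KK(t_n)\alpha-\alpha_{\tau_0}
=\sum_{i=1}^n\KK(t_1)\cdots\KK(t_{i-1})
\big[\KK(t_i)\alpha_{\tau_i}-\alpha_{\tau_i+t_i}\big].
\]
By Lemma~\ref{lm:step} and the heat equation, both forms in the bracket lie
within $C_{\alpha,t}\,t_i^2$ of
$\alpha_{\tau_i}-\frac{t_i}2\Delta\alpha_{\tau_i}$. By Lemma~\ref{lm:bound},
every product of the $\KK(t_i)$ has norm at most $e^{C(t+1)}$. So the sum has
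norm at most $C_{\alpha,t}\max_it_i$, which tends to zero, while
$\alpha_{\tau_0}\to\alpha_t$.

The products and $e^{-t\Delta/2}$ are uniformly bounded operators, and smooth
forms are dense. The convergence therefore extends to continuous forms and is
uniform on compact sets.
\end{proof}

\subsection{The final segments}

Let $j(x,y)$ be the Jacobian determinant of $\exp_x$ at $v=\exp_x^{-1}y$, so that
$dy=j\,dv$. By Eq.~\eqref{eq:average},
\begin{equation}\label{eq:kernel}
K(x,y;s)=\gamma_s(v)\,A_s(v)/j(x,y)\qquad\text{for }d(x,y)<r .
\end{equation}
It is classical that $j(x,y)=j(y,x)$ \cite[Chapter~6]{Besse78}. Indeed, the
Wronskian of two Jacobi fields is constant, which makes the differentials of
$\exp_x$ and $\exp_y$ along the geodesic adjoint to each other.

Put $N=2m+1$, and let $G_s=K(s)*\cdots*K(s)$ with $N$ factors.

\begin{lemma}\label{lm:delta}
For every continuous kernel $F$, $\ \|F*G_s-F\|\to0$ as $s\to0$.
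\end{lemma}

\begin{proof}
Substitute $z=\exp_yw$ and $v=\exp_z^{-1}y$. Then $|v|=|w|$, and the symmetry of
$j$ cancels the Jacobian in Eq.~\eqref{eq:kernel}:
\[
(F*K(s))(x,y)=\int_{w\in T_yM,\ |w|<r}\gamma_s(w)\,F(x,z)\,A_s(v)\,dw .
\]
Since $A_s(v)=P_v+O(|w|^2+s)$, right multiplication by $K(s)$ has norm at most
$e^{Cs}$ on bounded kernels. By uniform continuity of $F$, also
$\|F*K(s)-F\|\to0$. Telescoping gives
$\|F*G_s-F\|\le Ne^{CNs}\|F*K(s)-F\|$.
\end{proof}

\begin{lemma}\label{lm:cutoff}
For each $s$, the kernel $G_s$ is continuous on $M\times M$.
\end{lemma}

\begin{proof}
We first bound $j$ from below. For a unit vector $w\in T_xM$ and $0<\tau<r$, put
$f(\tau)=\tau\,j(x,\exp\tau w)^{1/(2m-1)}$. Bishop's inequality
\cite[\S III.4]{Chavel06} says that $f''\le\kappa^2f$, where $\kappa>0$ is chosen
with $\Ricci\ge-(2m-1)\kappa^2$. As $f$ is positive, the maximum principle gives
$f(\tau)\ge f(r/2)\sinh(\kappa(r-\tau))/\sinh(\kappa r/2)$ on $[r/2,r)$. By
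compactness, then,
\begin{equation}\label{eq:bishop}
j(x,y)\ge c\,\big(r-d(x,y)\big)^{2m-1}.
\end{equation}

Let $q=N/(N-1)=1+\frac1{2m}$. For a kernel $k$, let $\|k\|_q$ be the supremum of
the $L^q$ norms of all $k(x,\cdot)$ and all $k(\cdot,y)$. We use Young's
inequality in the form
\begin{equation}\label{eq:young}
\|k_1*\cdots*k_N\|\le\|k_1\|_q\cdots\|k_N\|_q .
\end{equation}
To see this, write $\prod_i|k_i|=\prod_l\big(\prod_{i\ne l}|k_i|^q\big)^{1/N}$
and apply H\"older's inequality. Integrating outward from the missing factor
bounds the integral of $\prod_{i\ne l}|k_i|^q$ by $\prod_{i\ne l}\|k_i\|_q^q$.

Now multiply $K(s)$ by a continuous function of $d(x,y)$, with values in $[0,1]$,
equal to $1$ below $r-2\epsilon$ and to $0$ above $r-\epsilon$. The result
$k_\epsilon$ is a continuous kernel. By Eqs.~\eqref{eq:kernel}
and~\eqref{eq:bishop} and the symmetry of $j$,
\[
\|K(s)-k_\epsilon\|_q^q\le C_s\sup_x\int_{r-2\epsilon<|v|<r}j^{1-q}\,dv
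\le C_s\int_{r-2\epsilon}^r(r-\tau)^{-1+\frac1{2m}}\,d\tau\longrightarrow0
\]
as $\epsilon\to0$. By Eq.~\eqref{eq:young} the integrals defining $G_s$ converge
absolutely, and $G_s$ is the uniform limit of the continuous kernels
$k_\epsilon*\cdots*k_\epsilon$.
\end{proof}

\subsection{Uniform convergence of the kernels}\label{par:kernels}

\begin{theorem}[Fine, Sawin]\label{th:main}
Let $t>0$.
\begin{enumerate}
\item[(a)] Along every admissible sequence,
$\KK(t_1)\cdots\KK(t_n)\alpha\to e^{-t\Delta/2}\alpha$ uniformly on $M$ for each
continuous form $\alpha$.
\item[(b)] Along some admissible sequence,
$K(t_1)*\cdots*K(t_n)\to K_\Delta(t)$ uniformly on $M\times M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Proposition~\ref{pr:strong}. For (b), let $0<\epsilon<1$. By
Lemma~\ref{lm:delta}, choose $s<\epsilon$ with
\[
\|K_\Delta(t)*G_s-K_\Delta(t)\|<\epsilon .
\]
By Lemma~\ref{lm:cutoff}, the forms $G_s(\cdot,y)\xi$, for $y\in M$ and
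$\xi\in\Lambda_y$ with $|\xi|\le1$, make up a compact set of continuous forms.
Proposition~\ref{pr:strong} therefore gives an $n>t/\epsilon$ with
\[
\|K(t/n)^{*n}*G_s-K_\Delta(t)*G_s\|<\epsilon .
\]
Take the partition consisting of $n$ steps $t/n$ followed by $N$ steps $s$. Its
steps are less than $\epsilon$, their sum is within $N\epsilon$ of $t$, and its
kernel is uniformly within $2\epsilon$ of $K_\Delta(t)$. Now let $\epsilon\to0$.
\end{proof}

\begin{remark}
The forms $Q_k$ in Eq.~\eqref{eq:shape}, which come from the four-fermion term of
the action, were never computed. Their role is to make $U_s$ closed, and that is
what forces the limit to be the heat operator of $d\delta+\delta d$.
\end{remark}

\end{document}
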